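\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{The Competitive Limit of Distributional Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine when prices converge to marginal cost in a large Perloff--Salop market whose firms choose both a price and, at a convex cost, an arbitrary distribution of quality. With bounded taste shocks, the price paid in symmetric equilibrium converges to marginal cost if and only if a monopolist could not profit from costly quality when every consumer can buy her ideal variety of the best free quality at cost. If this test fails, markups persist in every Nash equilibrium. In both cases symmetric equilibria converge to an essentially unique free-entry outcome, which I characterize. Greater taste dispersion favors marginal-cost pricing, and lasting markups require price dispersion.
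\end{abstract}

\section{Introduction}\label{sec:intro}

I study whether competition among many firms eliminates markups when the firms design their own products. For fixed products and bounded taste shocks it does, as \citet{PS} show. Every consumer eventually finds several nearly ideal varieties, and their sellers compete the price down to cost. A firm that can pay for quality may be able to escape this crowd.

\citet{W} poses the question in a general form. Each firm picks a price and any distribution of quality, and pays a convex cost for the distribution. He proves a necessary condition: if prices approach marginal cost, then the marginal cost of quality must become flat across the qualities that firms produce. That condition restricts equilibrium objects. It leaves open which technologies and tastes deliver marginal-cost pricing, whether markups ever survive, and what the market converges to if they do. This paper answers all three questions.

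The first main result, Theorem~\ref{thm:test}, is a test on primitives. Let $c(q)$ be the marginal cost of adding probability on quality $q$ to the cheapest design, and let $q^*$ be the highest quality for which this cost is zero. Consider a single firm whose customers can each buy their ideal variety of quality $q^*$ at marginal cost. \emph{The price paid in symmetric equilibrium converges to marginal cost if and only if there is no quality $q$ at which this firm's monopoly revenue exceeds $c(q)$.} The test is exact for every smooth convex cost and every bounded atomless taste distribution. Except when it holds with equality at some costly quality, it also decides the matter for all Nash equilibria, symmetric or not.

The second main result, Theorem~\ref{thm:limit}, describes the limit on both sides of the test. Costly products arrive as a Poisson process and compete against each other and against a fringe that sells quality $q^*$ at cost. Every offer that is made breaks even, and no other offer would be profitable. These conditions determine the distribution of the consumer's utility uniquely. With a continuous taste density, and outside one knife-edge case, they also determine the joint distribution of the price and quality she buys. All sequences of symmetric equilibria therefore share one limit, although I assume nothing that would make the finite games' equilibria unique.

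Three consequences follow. First, horizontal differentiation makes a large market more competitive: markups vanish exactly when the weight on tastes is \emph{at least} a threshold. With fixed products, by contrast, markups increase in that weight. Second, symmetric equilibria with a deterministic price always converge to marginal cost. When the test fails they cease to exist, and markups survive through price dispersion. Third, surviving markups are spent entirely on product design. If tastes are nearly homogeneous, this spending is nearly what a symmetric planner would choose, and the average markup has a closed form.

The proofs do not use first-order conditions for the finite games. Their starting point is that some firm earns almost nothing and can buy a small chance of any quality at almost its marginal cost. Such a firm acts as a potential entrant, which yields the free-entry conditions. Uniqueness of their solution comes from an identity that writes the gains from exchanging two solutions as a sum of squares.

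\smallskip

\noindent\textbf{Roadmap.} \S\ref{sec:lit} reviews earlier work, \S\ref{sec:env} sets out the model, and \S\ref{sec:results} states the main results. \S\ref{sec:uniform} solves the limit market for uniform tastes, and \S\ref{sec:small} treats nearly homogeneous tastes. \S\ref{sec:unbounded} gives the corresponding test for unbounded tastes. Proofs not given in the text are in Appendices~\ref{app:prelim}--\ref{app:unbounded}.

\subsection{Related Literature}\label{sec:lit}

The closest paper is \citet{W}, from which I take the model and the question. His Corollary~6.4 is the necessary condition described above, and his online appendix extends it to mixed strategies. He suggests that markups can persist in large markets and notes that deterministic-price equilibria need not exist. I show that, among symmetric equilibria, the first happens only together with the second. The class of costs comes from \citet{GRS}.

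For fixed products, \citet{PS} and \citet{Gabaix} tie the limiting markup to the upper tail of the taste distribution. \citet{HKB} let firms choose what consumers learn about a given product. In those papers a firm cannot pay to improve what it sells.

That spending on quality can keep a market from becoming competitive is the theme of \citet{SS} and \citet{Sutton91}, and \citet{Sutton98} stresses that this force is weaker when products are poor substitutes. Their results bound concentration from below, typically in games where investment is observed before prices are set. The deviation behind my lower bound on prices is a version of their escalation argument. Here choices are simultaneous, the condition is both necessary and sufficient, and markups can persist while every firm's expected market share vanishes.

Random entry keeps Bertrand prices above cost in \citet{LR}, \citet{ShSi}, and \citet{EW}. \citet{Chioveanu} and \citet{MS} study mixed equilibria in which firms set prices without seeing rivals' qualities or inventories. Poisson arrivals, zero profits, and constrained efficiency appear together in the advertising model of \citet{Butters}. In \citet{CG}, firms sink a quality and name a price, and the equilibrium winning probability is a minimized ratio of cost to price. My free-entry conditions have that form. Taste shocks, however, turn them into a nonlocal complementarity problem, which cannot be solved one offer at a time.

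The uniqueness proof uses the monotonicity method of \citet{LL}. \citet{BZ} observe that convex rank-based rewards are monotone in their sense. Lemma~\ref{lem:identity} is a counterpart of that observation for Poisson intensities, whose total masses may differ and may be infinite.

\section{Formal Environment}\label{sec:env}

There are $n\ge2$ firms and a consumer who buys one unit. Qualities lie in $X\coloneqq[0,1]$ and prices in $P\coloneqq[0,\bar p]$, where $\bar p>0$. Let $\mathcal F$ be the set of cdfs on $X$, with the topology of weak convergence. I write $dF$ for the measure induced by $F$, and $\delta_q$ for the point mass at $q$ or its cdf.

The firms simultaneously choose pairs $(F_i,p_i)\in\mathcal F\times P$, and firm $i$ pays the design cost $C(F_i)$. Qualities $Q_i\sim dF_i$ and taste shocks $\varepsilon_i\sim G$ are then drawn independently. The consumer buys from the firm with the largest
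\[\theta Q_i+\sigma\varepsilon_i-p_i,\]
where $\theta,\sigma>0$. Marginal production cost is zero, so prices are markups. \citet[\S6]{W} has $\theta=1-\sigma$.

\begin{assumption}\label{ass:taste}
The cdf $G$ is continuous, and its support is contained in $[0,1]$. The largest point of the support is denoted $\bar e$.
\end{assumption}

\begin{assumption}\label{ass:cost}
The cost $C\colon\mathcal F\to\R$ satisfies the following.
\begin{enumerate}[noitemsep,label=(C\arabic*),leftmargin=*]
\item $C$ is convex and continuous.
\item For some minimizer $F^0$ of $C$ there is a continuous $c\colon X\to\R$ such that, for all $F\in\mathcal F$,
\[\lim_{t\downarrow0}\frac{C\left((1-t)F^0+tF\right)-C(F^0)}{t}=\int_X c\,d(F-F^0).\]
\end{enumerate}
\end{assumption}

Both assumptions are maintained throughout, except that \S\ref{sec:unbounded} replaces the first. Adding constants, I normalize $C(F^0)=0$ and $\int c\,dF^0=0$.

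\begin{lemma}\label{lem:cost}
We have $c\ge0$ and $C(F)\ge\int c\,dF$ for all $F$. As $t\downarrow0$, the ratio $C\left((1-t)F^0+t\delta_q\right)/t$ converges to $c(q)$ uniformly in $q$.
\end{lemma}

\begin{proof}
The quotient in (C2) is nonnegative because $F^0$ is a minimizer, and nondecreasing in $t$ because $C$ is convex. Taking $F=\delta_q$ gives the first claim, and comparing the limit with $t=1$ gives the second. For $F=\delta_q$ the quotient is continuous in $q$, so Dini's theorem gives the third.
\end{proof}

It follows that $c(q)=\inf\left\{C(F)/dF(\{q\})\colon dF(\{q\})>0\right\}$. Thus $c(q)$ is the least cost per unit of probability on $q$, and it does not depend on the choice of $F^0$. Call $q$ \emph{free} if $c(q)=0$. Free qualities exist since $\int c\,dF^0=0$, and the best one is
\[q^*\coloneqq\max\{q\in X\colon c(q)=0\}.\]

An \emph{offer} is a pair $(q,p)\in A\coloneqq X\times P$. It is \emph{premium} if $q>q^*$, and $A_+$ is the set of premium offers. Define the \emph{net advantage} of an offer and the consumer's \emph{mismatch} with firm $i$ by
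\[s(q,p)\coloneqq\theta(q-q^*)-p\qquad\text{and}\qquad\xi_i\coloneqq\sigma(\bar e-\varepsilon_i)\in[0,\sigma\bar e].\]
I often write $s$ for $s(q,p)$, and $\xi$ for an independent copy of $\xi_i$. The consumer maximizes $U_i\coloneqq s(Q_i,p_i)-\xi_i$. On this scale, utility zero is what she gets from her ideal variety of quality $q^*$ at marginal cost. The cdf of the mismatch is
\[D(z)\coloneqq\Prob(\xi\le z)=1-G(\bar e-z/\sigma).\]
It is continuous, zero for $z\le0$, and positive for $z>0$. Note that $D(s)$ is the demand for an offer with net advantage $s$ when the consumer's alternative has utility zero.

An \emph{equilibrium} is a Nash equilibrium in mixed strategies over $\mathcal F\times P$. Given an equilibrium of the $n$-firm game, let $H_n$ be the cdf of the consumer's utility $\max_iU_i$, and let $\beta_n$ be the law of the offer she accepts. The \emph{average price} is
\[R_n\coloneqq\int_A p\,d\beta_n.\]
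It equals expected industry revenue, and it is simply the price when all firms charge the same one. Let $\alpha_n$ be the largest probability with which any one firm makes the sale. A \emph{sequence of equilibria} contains one equilibrium for each $n$ in an infinite set. It is \emph{fragmented} if $\alpha_n\to0$. Every sequence of symmetric equilibria is fragmented.

\subsection{Discussion of Assumptions}

Both assumptions are weaker than their counterparts in \citet{W}. Assumption~\ref{ass:taste} makes ties null events, but it requires no density and no shape restriction. Assumption~\ref{ass:cost} requires a derivative at one point only and drops his boundary condition (C3). The cost need not increase with quality, and the cheapest design may be random.

\subsection{Examples of Costs}

\noindent\textbf{Linear.} If $C(F)=\int\gamma\,dF$ with $\gamma$ continuous, then $c=\gamma-\min\gamma$. This is the model in which a firm picks a deterministic quality at a sunk cost and may randomize.

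\smallskip

\noindent\textbf{Single-index.} Let $C(F)=\Upsilon\left(\int\gamma\,dF\right)$, where $\gamma$ is continuous and strictly increasing with $\gamma(0)=0$, and $\Upsilon$ is convex and continuously differentiable with $\Upsilon'(0)>0$. Then $F^0=\delta_0$, $q^*=0$, and $c=\Upsilon'(0)\gamma$.

\section{Results}\label{sec:results}

\subsection{Preliminary Results}

The two results of this subsection are proved in Appendix~\ref{app:prelim}.

\begin{proposition}\label{prop:exist}
A symmetric equilibrium exists for every $n\ge2$.
\end{proposition}

Given an equilibrium, $w_n(z)\coloneqq\E\left[H_n(z-\xi)\right]$ is the probability that an additional firm with net advantage $z$ would make the sale. The next lemma says that in a large market such a firm could earn almost nothing, even if it paid only $c(q)$ for quality $q$.

\begin{lemma}\label{lem:entry}
There are numbers $\eta_n\to0$, depending only on $C$ and $\bar p$, such that every equilibrium of the $n$-firm game satisfies
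\[p\,w_n\left(s(q,p)\right)\le c(q)+\eta_n\qquad\forall\ (q,p)\in A.\]
Consequently, $H_n(u)\to0$ for every $u<0$ along every sequence of equilibria.
\end{lemma}

\subsection{Marginal-Cost Pricing}

The \emph{monopoly test} is the condition
\[p\,D\left(\theta(q-q^*)-p\right)\le c(q)\qquad\forall\ (q,p)\in A.\tag{M}\label{eq:M}\]
It holds \emph{strictly} if the inequality is strict at every premium offer.

\begin{theorem}\label{thm:test}
Along any sequence of symmetric equilibria, $R_n\to0$ if and only if \eqref{eq:M} holds. More generally:
\begin{enumerate}[noitemsep,label=(\roman*),leftmargin=*]
\item If \eqref{eq:M} fails, there is $r>0$ such that, for all large $n$, every equilibrium has $R_n\ge r$.
\item If \eqref{eq:M} holds, then along every fragmented sequence $R_n\to0$ and the quality bought converges in probability to $q^*$.
\item If \eqref{eq:M} holds strictly, the same is true along every sequence of equilibria.
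\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:test}. By Lemma~\ref{lem:entry}, the consumer's utility is at least zero in the limit, so the demand for an offer is at most $D(s)$. If that demand cannot pay for quality, premium offers disappear and only marginal-cost pricing remains. Conversely, if prices vanish then so does the revenue that pays for design. Premium offers again disappear, so a firm that made one would face demand of at least $D(s)$. This is consistent with equilibrium only if \eqref{eq:M} holds.

More dispersed tastes leave a given firm further from the typical consumer's ideal, while the crowd of rivals still supplies that ideal. Dispersion therefore makes the test easier to pass.

\begin{corollary}\label{cor:sigma}
Let $\theta=1-\sigma$ with $\sigma\in(0,1)$. There is $\sigma^*\in[0,1]$ such that $R_n\to0$ along symmetric equilibria if and only if $\sigma\ge\sigma^*$. Moreover, $\sigma^*>0$ if and only if $c(q)<\min\{\bar p,q-q^*\}$ for some $q$. If $c(q)\ge\kappa q$ for some $\kappa>0$ and all $q$, then $\sigma^*<1$.
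\end{corollary}

\begin{proof}
For $q\le q^*$ the left side of \eqref{eq:M} is zero. For $q>q^*$ it equals $p\left[1-G(\bar e-\max\{s,0\}/\sigma)\right]$, which is continuous and nonincreasing in $\sigma$. This gives the threshold. For $q>q^*$ the left side is also at most $\min\{\bar p,(1-\sigma)(q-q^*)\}$. Hence \eqref{eq:M} holds for all $\sigma$ if $c(q)\ge\min\{\bar p,q-q^*\}$ for all $q$, and it holds for $\sigma\ge1-\kappa$ if $c(q)\ge\kappa q$. Finally, suppose $c(q)<p<\min\{\bar p,q-q^*\}$. For small $\sigma$ we have $s(q,p)\ge\sigma$, so $D(s)=1$ and \eqref{eq:M} fails.
\end{proof}

\subsection{Characterization of the Limit}

Let $\mu$ be a Borel measure on $A_+$ with $\int c\,d\mu<\infty$. Its total mass may be infinite. Think of premium offers as a Poisson process with intensity $\mu$, and give the consumer a fallback of utility zero. The expected number of offers that give her more than $u\ge0$ is
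\[\Lambda_\mu(u)\coloneqq\int_{A_+}D(s-u)\,d\mu.\]
The cdf of her utility and the demand for an additional offer are then
\[H_\mu(u)\coloneqq\begin{cases}0,&u<0,\\ e^{-\Lambda_\mu(u)},&u\ge0,\end{cases}\qquad\text{and}\qquad w_\mu(z)\coloneqq\E\left[H_\mu(z-\xi)\right].\]
The law $\beta_\mu$ of the accepted offer has density $w_\mu(s)$ with respect to $\mu$ on $A_+$, and it puts the remaining mass $H_\mu(0)$ on $(q^*,0)$.

\begin{definition}\label{def:free}
Such a $\mu$ is a \emph{free-entry measure} if
\[p\,w_\mu\left(s(q,p)\right)\le c(q)\quad\forall\ (q,p)\in A,\qquad\text{with equality $\mu$-almost everywhere.}\]
\end{definition}

The zero measure has $w_0=D$. It is therefore a free-entry measure exactly when \eqref{eq:M} holds.

\begin{theorem}\label{thm:limit}
\hfill
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A free-entry measure exists. All free-entry measures induce the same utility distribution $H^*$ and the same measure of net advantages.
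\item Along every fragmented sequence of equilibria, $H_n$ converges weakly to $H^*$, total expected profit converges to zero, and every weak limit point of $\beta_n$ equals $\beta_\mu$ for some free-entry measure $\mu$.
\item Suppose that $G$ has a density that is continuous on $[0,1]$, and that $c(q)/p$ has at most one minimizer among offers with $p>0$ and $s(q,p)=\sigma\bar e$. Then there is exactly one free-entry measure $\mu^*$. Along every fragmented sequence, $\beta_n$ converges weakly to $\beta_{\mu^*}$ and
\[R_n\to\int c\,d\mu^*.\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limit}. The density condition in (iii) is Assumption~6.1 of \citet{W}. The other condition excludes a tie at a single net advantage, the one at which a premium firm just beats the fallback for a consumer with $\varepsilon=0$. It holds whenever $c$ is strictly convex or affine.

The theorem shows that the limit depends on $C$ only through $c$. Any further curvature of the cost matters at finite $n$ but disappears as the market grows. The theorem does not describe sequences in which some firm stays large, although Theorem~\ref{thm:test}(i) and (iii) apply to them.

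\subsection{Price Dispersion}

The monopoly test also governs the existence of the deterministic-price equilibria on which \citet{W} focuses.

\begin{proposition}\label{prop:pure}
\hfill
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Along every sequence of symmetric equilibria, the lowest price in the support converges to zero. Hence, if \eqref{eq:M} fails, then for all large $n$ there is no symmetric equilibrium with a deterministic price.
\item Suppose that \eqref{eq:M} holds strictly and that $c(q)\ge\kappa q$ for some $\kappa>0$ and all $q$. Suppose the pricing game with all qualities fixed at $0$ has a symmetric pure equilibrium $p_n$ for each $n$. Then $(\delta_0,p_n)$ is a symmetric equilibrium for all large $n$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:test}. The pricing equilibrium in (ii) exists, for instance, when $G$ has a log-concave density \citep{CN}.

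Part (i) applies within the assumptions of \citet{W}. Take $\bar p=1$, $\sigma=1/10$, $\theta=9/10$, and $C(F)=\int(q/10+q^2)\,dF$. This cost meets both his boundary condition and his steepness condition. The offer $(1/3,1/5)$ has $s=\sigma$, so it earns $1/5$ against the fallback and costs $13/90$. Thus \eqref{eq:M} fails for every $G$. In large markets all equilibria have markups bounded away from zero, and all symmetric equilibria have random prices.

\section{Specialization I: Uniform Tastes}\label{sec:uniform}

By Theorem~\ref{thm:limit}, verifying a single free-entry measure is enough to find the limit of all symmetric equilibria. I illustrate with $c(q)=kq$, which covers single-index costs that depend on mean quality.

\begin{proposition}\label{prop:uniform}
Let $G$ be uniform on $[0,1]$, let $\theta\le\min\{\sigma,\bar p\}$, and let $c(q)=kq$ with $k>0$. Then \eqref{eq:M} holds if and only if $k\ge\theta^2/(4\sigma)$. If it fails, put $p^*\coloneqq\sqrt{k\sigma}$ and let $a>0$ solve
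\[\frac{1-e^{-a}}{a}=\frac{p^*}{\theta-p^*}.\]
Along every fragmented sequence, $\beta_n$ converges to the law with mass $1-e^{-a}$ on $(1,p^*)$ and mass $e^{-a}$ on $(0,0)$.
\end{proposition}

\begin{proof}
Here $q^*=0$ and $D(z)=z/\sigma$ on $[0,\theta]$. Monopoly revenue at quality $q$ is $\theta^2q^2/(4\sigma)$, which gives the first claim. If \eqref{eq:M} fails, then $p^*<s^*\coloneqq\theta-p^*$, so $a$ exists and is unique.

Let $\mu$ put mass $a\sigma/s^*$ on $(1,p^*)$. For $z\in[0,\theta]$,
\[H_\mu(z)=e^{-a\max\{1-z/s^*,0\}}\qquad\text{and}\qquad w_\mu(z)=\frac1\sigma\int_0^zH_\mu(u)\,du.\]
Thus $w_\mu(s^*)=p^*/\sigma$ and $w_\mu'(s^*)=1/\sigma$. Since $H_\mu$ is log-concave on $[0,\theta]$, the ratio $w_\mu(z)/w_\mu'(z)=\int_0^zH_\mu(z-t)/H_\mu(z)\,dt$ is increasing. The derivative of $(\theta-z)w_\mu(z)$ has the sign of $\theta-z-w_\mu(z)/w_\mu'(z)$, which decreases and vanishes at $s^*$. So $(\theta-z)w_\mu(z)\le(p^*)^2/\sigma=k$, with equality at $s^*$.

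An offer with $s\le0$ earns nothing. An offer with $s>0$ has $p=\theta q-s\le q(\theta-s)$, so it earns at most $kq$. Hence $\mu$ is a free-entry measure. No offer with $p>0$ has $s=\sigma$, so Theorem~\ref{thm:limit}(iii) applies.
\end{proof}

The market splits into a generic segment at marginal cost and a top-quality segment at price $\sqrt{k\sigma}$. The limiting average price is not monotone in the cost of quality. It tends to zero both as $k\downarrow0$ and as $k\uparrow\theta^2/(4\sigma)$.

\section{Specialization II: Nearly Homogeneous Tastes}\label{sec:small}

For small $\sigma$ the limit can be approximated in closed form for every cost. Define
\[\varphi(h)\coloneqq\max_{q\in X}\left\{\theta(q-q^*)-\frac{c(q)}{h}\right\}\quad\text{for }h>0,\qquad\text{and}\qquad W\coloneqq\int_0^1\varphi(h)\,dh.\]
The number $\varphi(h)$ is the largest net advantage that a firm selling with probability $h$ can offer while breaking even. The function $\varphi$ is continuous and nondecreasing, takes values in $[0,\theta]$, and tends to zero as $h\downarrow0$.

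The benchmark is a symmetric planner, who assigns one distribution to all firms and gives the consumer her best product. The planner's surplus is
\[W_n\coloneqq\max_{F\in\mathcal F}\left\{\E\left[\max_i\left(\theta(Q_i-q^*)-\xi_i\right)\right]-nC(F)\right\}.\]
Let $S_n\coloneqq\E\left[\max_iU_i\right]$ be the consumer's equilibrium surplus.

\begin{theorem}\label{thm:small}
Suppose $\bar p\ge\theta$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We have $\limsup_nW_n\le W$, while $\liminf_nS_n\ge W-\sigma$ along every sequence of equilibria.
\item Fix $\theta$, $G$, and $C$. For each $\sigma$, let $R(\sigma)$ be any limit point of $R_n$ along symmetric equilibria. Then
\[\lim_{\sigma\downarrow0}R(\sigma)=\varphi(1)-\int_0^1\varphi(h)\,dh.\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:small}. By (i), the consumer alone obtains the symmetric planner's entire surplus in the limit, up to $\sigma$. By (ii), she nonetheless pays a markup that stays positive as $\sigma\downarrow0$ whenever $\varphi(1)>0$, that is, whenever some quality is worth more than its marginal cost. For example, if $c(q)=kq^2$ with $\theta\le2k$, her limiting surplus and the limiting average price both approach $\theta^2/(8k)$. A lasting markup is thus compatible with near-efficiency, because it is how the market pays for design.

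\section{Unbounded Tastes}\label{sec:unbounded}

Now replace Assumption~\ref{ass:taste} by the requirement that $G$ be a continuous cdf on $\R$ with $\bar G(x)\coloneqq1-G(x)>0$ for all $x$. Proposition~\ref{prop:exist} holds with the same proof. A bounded improvement in quality can no longer win a positive share of a large market, and the test becomes a condition on tastes alone:
\[\lim_{x\to\infty}\frac{\bar G(x+\delta)}{\bar G(x)}=0\qquad\forall\ \delta>0.\tag{T}\label{eq:T}\]
This is the condition of \citet{Gnedenko} for the law of large numbers for maxima. It holds for normal shocks and fails for logit shocks.

\begin{theorem}\label{thm:unbounded}
\hfill
\begin{enumerate}[noitemsep,label=(\roman*),leftmargin=*]
\item If \eqref{eq:T} holds, then $R_n\to0$ along every sequence of equilibria.
\item If \eqref{eq:T} fails and $q^*\in\supp(dF^0)$, there is $r>0$ such that, for infinitely many $n$, every equilibrium has $R_n\ge r$.
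\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:unbounded}. The support condition in (ii) is automatic when only one quality is free. For such costs, the tail criterion familiar from \citet{PS} and \citet{Gabaix} survives endogenous design whenever tastes are unbounded. Design changes the answer only for bounded tastes, the case in which markets with fixed products always become competitive.

\appendix

\section{Technical Details \& Preliminary Proofs}\label{app:prelim}

For $\delta>0$ define
\[A_\delta\coloneqq\{(q,p)\in A\colon\theta(q-q^*)\ge\delta\}\qquad\text{and}\qquad\underline c(\delta)\coloneqq\min_{(q,p)\in A_\delta}c(q),\]
with $\underline c(\delta)=\infty$ if $A_\delta$ is empty. By the definition of $q^*$, $\underline c(\delta)>0$. Each $A_\delta$ is compact and contains every offer with $s\ge\delta$. Every compact subset of $A_+$ lies in some $A_\delta$. A \emph{test function} is a continuous $f\colon A\to[0,1]$ that vanishes outside some $A_\delta$. Vague convergence on $A_+$ means convergence of the integrals of all test functions.

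Fix an equilibrium of the $n$-firm game. Let $\rho_{n,i}$ be the law of $(Q_i,p_i)$, let $\mu_n\coloneqq\sum_i\rho_{n,i}$, and let $K_n\coloneqq\sum_i\E\left[C(F_i)\right]$. A firm can secure zero profit with $(F^0,0)$, so its expected revenue covers its expected cost. By Lemma~\ref{lem:cost},
\begin{equation}\label{eq:budget}
\int c\,d\rho_{n,i}\le\bar p\,\alpha_n\qquad\text{and}\qquad\int c\,d\mu_n\le K_n\le R_n\le\bar p.
\end{equation}
In particular,
\begin{equation}\label{eq:mass}
\rho_{n,i}(A_\delta)\le\frac{\bar p\,\alpha_n}{\underline c(\delta)}\qquad\text{and}\qquad\mu_n(A_\delta)\le\frac{R_n}{\underline c(\delta)}.
\end{equation}
Neither \eqref{eq:budget} nor \eqref{eq:mass} uses the boundedness of tastes.

Let $w_{n,i}(z)$ be the probability that firm $i$ makes the sale if its net advantage is $z$ and its rivals follow their equilibrium strategies. If all of its rivals give utility at most $u$, then either all firms do, or firm $i$ makes the sale. Hence $H_n(u)\le\Prob(\max_{j\ne i}U_j\le u)\le H_n(u)+\alpha_n$, and so
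\begin{equation}\label{eq:sandwich}
w_n\le w_{n,i}\le w_n+\alpha_n.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Since $G$ is continuous, ties have probability zero at every profile of offers. By dominated convergence, each firm's probability of selling is continuous on $A^n$. Payoffs are therefore continuous on the compact metric space $(\mathcal F\times P)^n$. Map each mixed strategy to the set of mixed best replies when all rivals use it. This correspondence acts on a compact convex subset of a locally convex space, and it has a closed graph and nonempty convex values. It has a fixed point by \citet{Glicksberg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entry}]
Total profit is at most $\bar p$, so some firm earns at most $\bar p/n$. Let $t=n^{-1/2}$, and let that firm deviate to the price $p$ and the design $F^{t,q}\coloneqq(1-t)F^0+t\delta_q$. By \eqref{eq:sandwich}, its revenue is at least $tp\,w_n(s(q,p))$. Thus $tp\,w_n(s(q,p))-C(F^{t,q})\le\bar p/n$. The inequality in the lemma follows with
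\[\eta_n\coloneqq\bar p\,n^{-1/2}+\sup_{q\in X}\left\{C(F^{t,q})/t-c(q)\right\},\]
which tends to zero by Lemma~\ref{lem:cost}. Applying it to $(q^*,\delta)$, for $\delta\in(0,\bar p]$, gives
\[\delta D(\delta)H_n(-2\delta)\le\delta\,w_n(-\delta)\le\eta_n.\]
Since $D(\delta)>0$ and $\delta$ can be arbitrarily small, the second claim follows.
\end{proof}

\begin{lemma}\label{lem:subseq}
Every sequence of equilibria has a subsequence along which $\mu_n$ converges vaguely on $A_+$ to some $\mu$ and $\beta_n$ converges weakly on $A$ to some $\beta$. Along any such subsequence:
\begin{enumerate}[noitemsep,label=(\alph*),leftmargin=*]
\item $\beta$ is concentrated on $A_+\cup\{(q^*,0)\}$;
\item $\int c\,d\mu\le\liminf K_n\le\lim R_n=\int_{A_+}p\,d\beta$;
\item $d\beta\le D(s)\,d\mu$ on $A_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subsequence exists because $A$ is compact and, by \eqref{eq:mass}, the $\mu_n$ are uniformly bounded on each compact subset of $A_+$.

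(a) Since $\xi_i\ge0$, we have $\beta_n(\{s<-\delta\})\le H_n(-\delta)\to0$ for each $\delta>0$. The set $\{s<-\delta\}$ is open, so it is $\beta$-null. The only offer outside $A_+$ with $s\ge0$ is $(q^*,0)$.

(b) For each test function $f$, \eqref{eq:budget} gives $\int fc\,d\mu=\lim\int fc\,d\mu_n\le\liminf K_n$. Let $f$ increase to the indicator of $A_+$. The rest follows from \eqref{eq:budget}, weak convergence, and (a).

(c) Fix a test function $f$ and $\delta>0$. Either the consumer's utility is at most $-\delta$, or the seller has $U_i>-\delta$. Hence
\[\int f\,d\beta_n\le H_n(-\delta)+\int fD(s+\delta)\,d\mu_n.\]
Let $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

\subsection{Auxiliary Lemmas}

Let $\mu$ be a measure on $A_+$ with $\int c\,d\mu<\infty$. It is finite on each $A_\delta$. So $\Lambda_\mu$ is finite, continuous, and nonincreasing on $(0,\infty)$, and it vanishes on $[\theta,\infty)$. By monotone convergence, $\Lambda_\mu(0+)=\Lambda_\mu(0)\in[0,\infty]$. Thus $H_\mu$ is a cdf whose only possible atom is at $0$, and
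\begin{equation}\label{eq:conv}
w_\mu(z)=\int D(z-u)\,dH_\mu(u)
\end{equation}
is a continuous cdf that vanishes for $z\le0$.

Let $m_\mu$ be the atomless measure on $(0,\infty)$ with $m_\mu((u,\infty))=\Lambda_\mu(u)$. On $(0,\infty)$ it is the image of the product of $\mu$ and the law of $\xi$ under the map $s-\xi$, and $dH_\mu=H_\mu\,dm_\mu$ there. Since $\xi$ is atomless and $H_\mu$ vanishes below $0$, Tonelli's theorem gives, for any two such measures $\mu$ and $\nu$,
\begin{equation}\label{eq:cross}
\int w_\mu(s)\,d\nu=\int_{(0,\infty)}H_\mu\,dm_\nu\qquad\text{and}\qquad\int w_\mu(s)\,d\mu=1-H_\mu(0).
\end{equation}
In particular, $\beta_\mu$ is a probability measure.

\begin{lemma}\label{lem:poisson}
If the sequence in Lemma~\ref{lem:subseq} is fragmented, then $\mu$ is a free-entry measure and $\beta=\beta_\mu$. Along the subsequence, $H_n\to H_\mu$ weakly, and both $R_n$ and $K_n$ converge to $\int c\,d\mu$.
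\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subseq}(b), $\int c\,d\mu\le\bar p$. Fix $u>0$ and put
\[y_{n,i}\coloneqq\Prob(U_i>u)=\int D(s-u)\,d\rho_{n,i}.\]
The integrand is a test function that vanishes outside $A_u$. So $\sum_iy_{n,i}\to\Lambda_\mu(u)$, and $\max_iy_{n,i}\to0$ by \eqref{eq:mass}. By independence,
\[H_n(u)=\prod_i(1-y_{n,i})\to e^{-\Lambda_\mu(u)}.\]
Together with Lemma~\ref{lem:entry}, this shows that $H_n\to H_\mu$ weakly. Hence $w_n\to w_\mu$ pointwise. The convergence is uniform because these are cdfs and the limit is continuous. By \eqref{eq:sandwich}, $w_{n,i}(z)\to w_\mu(z)$ uniformly in $i$ and $z$. For every test function $f$, the bound \eqref{eq:mass} now gives
\[\int f\,d\beta_n=\sum_i\int f\,w_{n,i}(s)\,d\rho_{n,i}\to\int f\,w_\mu(s)\,d\mu.\]
So $d\beta=w_\mu(s)\,d\mu$ on $A_+$. By Lemma~\ref{lem:subseq}(a) and \eqref{eq:cross}, $\beta=\beta_\mu$.

Passing to the limit in Lemma~\ref{lem:entry} yields $p\,w_\mu(s)\le c(q)$ on $A$. Combining this with Lemma~\ref{lem:subseq}(b),
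\[\int c\,d\mu\le\liminf K_n\le\limsup K_n\le\lim R_n=\int p\,w_\mu(s)\,d\mu\le\int c\,d\mu.\]
All terms are finite, hence equal, and $p\,w_\mu(s)=c(q)$ holds $\mu$-almost everywhere.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $\mu$ and $\nu$ be measures on $A_+$ that integrate $c$. Put $x\coloneqq\sqrt{H_\mu}$ and $y\coloneqq\sqrt{H_\nu}$. For every $a>0$,
\begin{equation}\label{eq:identity}
\int_a^\infty(H_\mu-H_\nu)\,d(m_\nu-m_\mu)=2\left(x(a)-y(a)\right)^2+\int_a^\infty(x-y)^2\,d(m_\mu+m_\nu).
\end{equation}
\end{lemma}

\begin{proof}
On $[a,\infty)$ the functions $x$ and $y$ are continuous and monotone, with $dx=\frac12x\,dm_\mu$ and $dy=\frac12y\,dm_\nu$. Both equal $1$ on $[\theta,\infty)$. The chain rule gives
\[2\left(x(a)-y(a)\right)^2=\int_a^\infty(x-y)\left(2y\,dm_\nu-2x\,dm_\mu\right).\]
Adding the last integral in \eqref{eq:identity} produces $\int_a^\infty(x-y)(x+y)\,d(m_\nu-m_\mu)$, which is the left side.
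\end{proof}

\begin{lemma}\label{lem:H}
If $\mu$ and $\nu$ are free-entry measures, then $H_\mu=H_\nu$.
\end{lemma}

\begin{proof}
At $\nu$-almost every offer, $p\,w_\nu(s)=c(q)>0$ and $p\,w_\mu(s)\le c(q)$. So $w_\mu(s)\le w_\nu(s)$ holds $\nu$-almost everywhere. By \eqref{eq:cross}, and by the same argument with the roles reversed,
\[\int H_\mu\,dm_\nu\le\int H_\nu\,dm_\nu\le1\qquad\text{and}\qquad\int H_\nu\,dm_\mu\le\int H_\mu\,dm_\mu\le1,\]
where all integrals are over $(0,\infty)$. Thus, as $a\downarrow0$, the left side of \eqref{eq:identity} converges to a finite limit that is at most zero. Both terms on the right are nonnegative, so $\int_{(0,\infty)}(x-y)^2\,d(m_\mu+m_\nu)=0$. Hence $H_\mu=H_\nu$ almost everywhere with respect to $m_\mu+m_\nu$. Both integrals in \eqref{eq:identity} then vanish for every $a>0$, which forces $x(a)=y(a)$. Equality at $0$ follows by right-continuity.
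\end{proof}

The next lemma uses the Titchmarsh convolution theorem \citep[Theorem~4.3.3]{Hormander}. For nonzero, compactly supported, finite signed measures $\tau$ and $\tau'$ on $\R$, it states that $\tau*\tau'\ne0$ and
\[\max\supp(\tau*\tau')=\max\supp\tau+\max\supp\tau'.\]

\begin{lemma}\label{lem:s}
Any two free-entry measures $\mu$ and $\nu$ have the same image under $s$.
\end{lemma}

\begin{proof}
Both images are concentrated on $(0,\theta]$, because a premium offer with $s\le0$ earns nothing and cannot break even. Fix $\delta>0$, and let $\tau$ be the difference of the two images restricted to $(\delta,\infty)$, where both are finite. Let $\tau'$ be the law of $-\xi$, so that $\max\supp\tau'=0$. For $u\ge\delta$, Lemma~\ref{lem:H} gives
\[(\tau*\tau')\left((u,\infty)\right)=\int D(z-u)\,d\tau(z)=\Lambda_\mu(u)-\Lambda_\nu(u)=0.\]
So $\tau*\tau'$ vanishes on $(\delta,\infty)$. If $\tau\ne0$, then $\max\supp\tau>\delta$, which contradicts the convolution theorem. Hence $\tau=0$ for every $\delta>0$.
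\end{proof}

\begin{lemma}\label{lem:unique}
Under the hypotheses of Theorem~\ref{thm:limit}(iii), there is at most one free-entry measure.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H}, all free-entry measures share one demand function $w$. They are all concentrated on the $\sigma$-compact set
\[Z\coloneqq\{(q,p)\in A_+\colon p\,w(s(q,p))=c(q)\}.\]
A continuous injection on a $\sigma$-compact set has a Borel inverse. By Lemma~\ref{lem:s}, it is therefore enough to show that $s$ is injective on $Z$.

Suppose that distinct offers $(q,p)$ and $(q',p')$ in $Z$ have the same net advantage $z$. Their prices differ, say $p<p'$. Since $c>0$ on $Z$, we have $p>0$, $w(z)>0$, and $z>0$. By Definition~\ref{def:free}, both offers minimize the ratio of cost to price among offers with a positive price and net advantage $z$. By hypothesis, then, $z\ne\sigma\bar e$.

The function $D$ is Lipschitz, and it is differentiable outside $\{0,\sigma\bar e\}$. The utility distribution has no atom other than $0$. By \eqref{eq:conv} and dominated convergence, $w$ is differentiable at $z$. Now $r\mapsto r\,w(z+p-r)$ is maximized over $P$ at $p<\bar p$, and $r\mapsto r\,w(z+p'-r)$ is maximized over $P$ at $p'>0$. Hence
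\[p'\,w'(z)\le w(z)\le p\,w'(z).\]
The second inequality gives $w'(z)>0$, and then $p'\le p$, a contradiction.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(i) Proposition~\ref{prop:exist} supplies a fragmented sequence, so a free-entry measure exists by Lemmas~\ref{lem:subseq} and~\ref{lem:poisson}. The remaining claims are Lemmas~\ref{lem:H} and~\ref{lem:s}.

(ii) By Lemmas~\ref{lem:subseq} and~\ref{lem:poisson}, every subsequence of a fragmented sequence has a further subsequence along which $H_n\to H^*$, $R_n-K_n\to0$, $\beta_n\to\beta_\mu$, and $R_n\to\int c\,d\mu$, for some free-entry measure $\mu$. The first two limits do not depend on the subsequence, so they hold along the whole sequence.

(iii) By Lemma~\ref{lem:unique}, the other two limits do not depend on the subsequence either.
\end{proof}

\section{Marginal-Cost Pricing Proofs}\label{app:test}

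\begin{proof}[Proof of Theorem~\ref{thm:test}]
The opening claim follows from (i) and (ii).

(i) Take an offer $(q,p)$, with net advantage $s$, such that $pD(s)-c(q)=2\gamma>0$. Then $p\ge2\gamma$, so $(q,p-\gamma)$ is an offer. Its net advantage is $s+\gamma$. We have $w_n(s+\gamma)\ge D(s)H_n(\gamma)$ and $(p-\gamma)D(s)\ge c(q)+\gamma$. By Lemma~\ref{lem:entry},
\[\left(c(q)+\gamma\right)H_n(\gamma)\le c(q)+\eta_n.\]
Since $c(q)+\gamma\le\bar p$, it follows that $1-H_n(\gamma)\ge\gamma/(2\bar p)$ once $\eta_n\le\gamma/2$. The consumer's utility can exceed $\gamma$ only if some offer lies in $A_\gamma$. So $\mu_n(A_\gamma)\ge\gamma/(2\bar p)$, and \eqref{eq:mass} gives
\[R_n\ge\frac{\gamma\,\underline c(\gamma)}{2\bar p}>0.\]

(ii) Under \eqref{eq:M} the zero measure is a free-entry measure. By Theorem~\ref{thm:limit}(i), every free-entry measure has zero image under $s$ and so is zero. By Theorem~\ref{thm:limit}(ii), $\beta_n$ converges to the point mass at $(q^*,0)$.

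(iii) Take any subsequence as in Lemma~\ref{lem:subseq}. Parts (b) and (c) of that lemma give $\int c\,d\mu\le\int pD(s)\,d\mu$, with the left side finite. Since $pD(s)<c(q)$ everywhere on $A_+$, we get $\mu=0$. By parts (a) and (c), $\beta$ is the point mass at $(q^*,0)$. Every weak limit point of $\beta_n$ arises in this way, so $\beta_n$ converges to that point mass.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
(i) Suppose that all prices are at least $2\delta>0$ along a subsequence. By symmetry and independence, the probability that no offer lies in $A_\delta$ is $\left(1-\mu_n(A_\delta)/n\right)^n$. By \eqref{eq:mass}, its lower limit is at least $e^{-\bar p/\underline c(\delta)}>0$. On that event every $U_i$ is below $-\delta$, which contradicts Lemma~\ref{lem:entry}. With a deterministic price, the lowest price equals $R_n$. The second claim therefore follows from Theorem~\ref{thm:test}(i).

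(ii) Here $q^*=0$ and $F^0=\delta_0$. Let $\tilde w_n(z)$ be the probability that net advantage $z$ beats $n-1$ rivals who offer $(0,p_n)$. By hypothesis,
\[\pi_n\coloneqq p_n/n=\max_{p\in P}p\,\tilde w_n(-p).\]
The price $p_n/2$ sells with probability at least $D(p_n/2)$. So $D(p_n/2)\le2/n$, and hence $p_n\to0$. The best rival utility therefore converges to zero in probability, and $\tilde w_n\to D$ uniformly.

I claim that for all large $n$,
\begin{equation}\label{eq:nodev}
p\,\tilde w_n(\theta q-p)\le\pi_n+c(q)\qquad\forall\ (q,p)\in A.
\end{equation}
Choose $q_0\in(0,1]$ with $\theta D(\theta q_0)<\kappa$. For $q\ge q_0$, \eqref{eq:nodev} follows from the strict test, compactness, and uniform convergence. For $q\le q_0$, note that $p-\theta q$ is either negative or in $P$. Hence
\[p\,\tilde w_n(\theta q-p)=(p-\theta q)\,\tilde w_n(\theta q-p)+\theta q\,\tilde w_n(\theta q-p)\le\pi_n+\theta q\,\tilde w_n(\theta q_0),\]
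and the last term is at most $\kappa q\le c(q)$ for large $n$. This proves \eqref{eq:nodev}. Integrating it against any $F$ and using Lemma~\ref{lem:cost} shows that no deviation $(F,p)$ earns more than $\pi_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{app:small}

For $\lambda>0$ define
\[V(\lambda)\coloneqq\int_0^1\varphi(h/\lambda)\,dh=\lambda\int_0^{1/\lambda}\varphi(h)\,dh.\]
Then $V(1)=W$, and $V'(1)=W-\varphi(1)$ because $\varphi$ is continuous.

\begin{lemma}\label{lem:planner}
For each $\lambda>0$ there are numbers $V_n(\lambda)\to V(\lambda)$ such that, for all $F\in\mathcal F$ and i.i.d.\ $Q_1,\dots,Q_n\sim dF$,
\[\E\left[\max_i\theta(Q_i-q^*)\right]-\lambda n\int c\,dF\le V_n(\lambda).\]
\end{lemma}

\begin{proof}
Let $q(t)$ be the quantile function of $F$. The left side equals
\[\int_0^1nt^{n-1}\left[\theta(q(t)-q^*)-\frac{\lambda\,c(q(t))}{t^{n-1}}\right]dt\le\int_0^1nt^{n-1}\varphi\left(t^{n-1}/\lambda\right)dt\eqqcolon V_n(\lambda).\]
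Substituting $h=t^n$ gives $V_n(\lambda)=\int_0^1\varphi\left(h^{(n-1)/n}/\lambda\right)dh$, which tends to $V(\lambda)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
(i) Since $\xi_i\ge0$ and $C(F)\ge\int c\,dF$, we have $W_n\le V_n(1)\to W$.

For the lower bound, note that utilities lie in a fixed bounded interval. Pass to a subsequence along which $S_n$ tends to its lower limit and $H_n$ converges weakly to a cdf $H$. The lower limit is then the mean of $H$. Put $w(z)\coloneqq\E\left[H(z-\xi)\right]$. Since $D$ is continuous, $w_n\to w$ pointwise. By Lemma~\ref{lem:entry}, $p\,w(s)\le c(q)$ on $A$, and $H$ vanishes below zero.

Fix $h\in(0,1)$ and let $q$ attain $\varphi(h)$. If $c(q)=0$, then $\varphi(h)=0$ and $H(\varphi(h)-\sigma)=0$. Otherwise put $p\coloneqq c(q)/h$. Since $\varphi(h)\ge0$, we have $0<p\le\theta\le\bar p$. The offer $(q,p)$ has net advantage $\varphi(h)$, so
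\[H(\varphi(h)-\sigma)\le w(\varphi(h))\le c(q)/p=h.\]
In both cases the quantile $\sup\{u\colon H(u)\le h\}$ is at least $\varphi(h)-\sigma$. Integrating over $h$ shows that the mean of $H$ is at least $W-\sigma$.

(ii) In a symmetric equilibrium the qualities are i.i.d., with some cdf $F$. The consumer's utility plus the price she pays is at most $\max_i\theta(Q_i-q^*)$. Also $n\int c\,dF\le R_n$ by \eqref{eq:budget}. Lemma~\ref{lem:planner} therefore gives $S_n+(1-\lambda)R_n\le V_n(\lambda)$. Taking limits and using (i),
\[V(1)-\sigma+(1-\lambda)R(\sigma)\le V(\lambda)\qquad\forall\ \lambda>0.\]
For $\sigma<1$, choose $\lambda=1\pm\sqrt\sigma$ to obtain
\[\frac{V(1)-V(1+\sqrt\sigma)}{\sqrt\sigma}-\sqrt\sigma\le R(\sigma)\le\frac{V(1-\sqrt\sigma)-V(1)}{\sqrt\sigma}+\sqrt\sigma.\]
The function $V$ does not depend on $\sigma$, so both bounds tend to $-V'(1)=\varphi(1)-W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:unbounded}}\label{app:unbounded}

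\begin{proof}
(i) Fix $\delta>0$ and $\zeta>0$. Given an equilibrium, define
\[T_i\coloneqq\frac1\sigma\left(\max_{j\ne i}\left\{\theta Q_j+\sigma\varepsilon_j-p_j\right\}-\theta Q_i+p_i\right).\]
This variable is independent of $\varepsilon_i$. Up to null events, firm $i$ sells exactly when $\varepsilon_i>T_i$. Let firm $i$ deviate by keeping its design and cutting its price by $\delta$ whenever $p_i\ge2\delta$. Its cost is unchanged, so its revenue cannot rise. Summing over firms,
\[\delta\sum_i\E\left[\mathbf 1\{p_i\ge2\delta\}\,\bar G(T_i-\delta/\sigma)\right]\le R_n\le\bar p.\]
By \eqref{eq:T}, there is $x_0$ with $\bar G(x)\le\zeta\bar G(x-\delta/\sigma)$ for all $x\ge x_0$. Then $\bar G(\max\{T_i,x_0\})\le\zeta\bar G(T_i-\delta/\sigma)$. So the probability that the seller has price at least $2\delta$ and shock above $x_0$ is at most $\zeta\bar p/\delta$.

The seller's shock is at least $\max_j\varepsilon_j-(\theta+\bar p)/\sigma$. It is therefore at most $x_0$ with probability at most $G\left(x_0+(\theta+\bar p)/\sigma\right)^n$, which tends to zero. Hence $\limsup R_n\le2\delta+\zeta\bar p^2/\delta$. Let $\zeta\downarrow0$ and then $\delta\downarrow0$.

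(ii) Since \eqref{eq:T} fails, there are $\delta>0$, $\zeta>0$, and $x_k\to\infty$ such that $\bar G(x_k+3\delta/\sigma)\ge\zeta\bar G(x_k)$. Lowering $\delta$ preserves this inequality, so assume $\delta\le\bar p$. Let $n=n_k\coloneqq\lceil1/\bar G(x_k)\rceil$. Then $n\bar G(x_k)\ge1$, and $G(x_k)^{n-1}\to e^{-1}>1/3$.

Fix any equilibrium with $n_k$ firms, and suppose $R_n\le\underline c(\delta)/2$. A firm that deviates to $(F^0,\delta)$ makes the sale whenever four independent events all occur:
\begin{enumerate}[noitemsep,leftmargin=*]
\item Its quality satisfies $\theta(Q-q^*)>-\delta$. This has a fixed probability $b$, which is positive because $q^*\in\supp(dF^0)$.
\item Its shock exceeds $x_k+3\delta/\sigma$. This has probability at least $\zeta/n$.
\item Every rival's shock is at most $x_k$. This has probability at least $1/3$ for large $k$.
\item No rival's offer lies in $A_\delta$. This has probability at least $1/2$ by \eqref{eq:mass}.
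\end{enumerate}
Each firm's equilibrium profit is therefore at least $\delta b\zeta/(6n)$, and revenue is at least profit. So, for large $k$, every equilibrium with $n_k$ firms has $R_n\ge\min\left\{\underline c(\delta)/2,\ \delta b\zeta/6\right\}$.
\end{proof}

\end{document}
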